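\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
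\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\SVec}{\mathrm{SVec}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Equivariant primes via the Leibniz rule]{Equivariant primes for infinite dimensional \\ supergroups via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be the infinite general linear, orthosymplectic, periplectic, or isomeric (queer) Lie superalgebra, acting algebraically on a supercommutative algebra. Laudone and Snowden proved that ordinary radicals detect both the containments among $\fg$-radicals and their $\fg$-primality. We give a short direct proof, which treats the four cases at once. The main step is to differentiate a nilpotence relation in two ways: even derivations show that certain permanents vanish, and odd derivations show that the corresponding determinants vanish. The only outside results needed are the spanning half of the Poincar\'e--Birkhoff--Witt theorem and Young's construction of the irreducible representations of symmetric groups.
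\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Suppose that a Lie superalgebra $\fg$ acts by derivations on a supercommutative algebra $A$, over a field of characteristic~0. A \defn{$\fg$-ideal} is an ideal that is also a $\fg$-submodule. A proper $\fg$-ideal is \defn{$\fg$-prime} if, whenever it contains a product of two $\fg$-submodules, it contains one of them. The \defn{$\fg$-radical} $\rad_{\fg}(\fa)$ of a $\fg$-ideal $\fa$ is the sum of the $\fg$-submodules having a power inside $\fa$.

In general, these notions are invisible to ordinary algebraic geometry. For example, in the even part of the exterior algebra on $\bQ^{\infty}$, the zero ideal and the ideal of positive degree elements are both $\gl_{\infty}$-prime, and they have the same radical. Snowden \cite{tcaprimes} discovered that, for polynomial representations, the defect is cured by passing to $\gl_{\infty|\infty}$. Laudone and Snowden \cite{LS} extended this to algebraic representations of
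\begin{equation} \label{eq:lie}
\gl_{\infty|\infty}, \qquad \osp_{\infty|\infty}, \qquad \pe_{\infty}, \qquad \fq_{\infty}.
\end{equation}
Our aim is to give an elementary proof of their theorem.

\subsection{Main results}

The definitions of the algebras \eqref{eq:lie}, and of their categories $\Rep^{\alg}(\fg)$ of algebraic representations, are recalled in \S \ref{ss:alg}. The main theorem of \cite{LS} says that the forgetful functor $\Rep^{\alg}(\fg) \to \SVec$ has two properties, called (A) and (B). Written out, it reads as follows.

\begin{theorem}[Laudone--Snowden] \label{mainthm}
Let $\fg$ be an algebra from the list \eqref{eq:lie}, let $A$ be any commutative algebra in $\Rep^{\alg}(\fg)$, and let $\fa$ and $\fb$ be $\fg$-ideals of $A$. Then:
\begin{itemize}
\item[\textup{(A)}] $\rad_{\fg}(\fa) \subset \rad_{\fg}(\fb) \iff \rad(\fa) \subset \rad(\fb)$.
\item[\textup{(B)}] $\rad_{\fg}(\fa)$ is $\fg$-prime $\iff$ $\rad(\fa)$ is prime.
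\end{itemize}
\end{theorem}

The difficult part of this is the following statement:

\begin{theorem} \label{thm:nil}
With $\fg$ and $A$ as above, let $X \subset A$ be a finitely generated $\fg$-submodule whose elements are all nilpotent. Then $X^n=0$ for some $n$.
\end{theorem}

We prove both theorems for every Lie superalgebra $\fg$ that lies between a diagonally embedded $\gl_{\infty|\infty}$ and the ambient general linear superalgebra; see \eqref{eq:between}. This class contains the algebras \eqref{eq:lie} and their finite products.

\subsection{The method}

Let $\cU_{\le m}$ denote the standard filtration on the enveloping algebra $\cU$ of $\fg$. The argument rests on one observation, valid for an arbitrary Lie superalgebra acting by derivations (Proposition~\ref{prop:key}):
\begin{quote}
\itshape If $y \in A$ is even, $z \in A$ is odd, and the spaces $\cU_{\le m} y$ and $\cU_{\le m} z$ are nilpotent, then so is $\cU_{\le m}(\fg y \cap \fg z)$.
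\end{quote}
The reason is that a homogeneous element of $\fg y \cap \fg z$ can be reached both by an even derivation and by an odd one. The Leibniz rule then forces the permanents and the determinants of the same matrices to vanish modulo a nilpotent ideal, and this implies nilpotence of the entries.

For a homogeneous vector $x$ in an algebraic representation, $\fg x$ is covered by finitely many spaces $\fg y \cap \fg z$ and a finite dimensional space, and $\cU x=\cU_{\le m} x$ for some $m$. Both facts are read off from a block decomposition of $\fg$. Theorem~\ref{thm:nil} follows by induction on $m$.

\subsection{Relation to earlier work}

The proof of (A) in \cite{LS}, which is the only earlier one we know of, has three stages. It starts from the polynomial case \cite[\S 3]{tcaprimes}, which uses Schur functors on super vector spaces. It passes to algebraic representations of $\gl_{\infty|\infty}$ by realizing them as a Serre quotient of a category of equivariant modules, following Nagpal, Sam, and Snowden \cite{sym2noeth}. It then reaches the other three algebras by restriction, using that mixed tensor powers have finite length. We use none of these inputs, and the polynomial case is reproved along with the rest.

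We do borrow several ideas. The embeddings of $\gl_{\infty|\infty}$ into the other three algebras are those of \cite[\S 6]{LS}. The equality $\cU x=\cU_{\le m} x$ is condition (UF) of that paper, for which we give a different proof. Our deduction of (B) from it is the argument of \cite[\S\S 4.4, 5.3]{LS}, which builds on \cite[\S 2.5]{tcaprimes}. Playing the rows of a Young diagram against its columns is also the mechanism behind \cite[\S 3]{tcaprimes}, and is a familiar device in the theory of polynomial identities; see \cite{AR, zelmanov}. Differentiating $w^n=0$ repeatedly is the classical way to show that derivations preserve the nilradical in characteristic~0; compare \cite[Chapter~I]{kaplansky}. Finally, that a tensor is killed by all matrices supported away from it is the large annihilator condition of \cite{DPS}. What is new here is Proposition~\ref{prop:key}, and the induction along the filtration of $\cU$ that it allows.

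\subsection{Outline}

In \S \ref{s:abstract}, we prove the observation displayed above. In \S \ref{s:alg}, we establish the two facts about algebraic representations. In \S \ref{s:proof}, we combine these to prove the main theorems.

\section{Abstract results for Lie superalgebras} \label{s:abstract}

\subsection{Basic definitions}

We work over a field $\bk$ of characteristic~0. All subspaces, submodules, and ideals are $\bZ/2$-graded, and $\vert x \vert$ is the parity of a homogeneous element $x$. The zero vector may be assigned either parity.

Let $A$ be a supercommutative algebra. For subspaces $X$ and $Y$, we write $XY$ for the span of the products $xy$; thus $XY=YX$. We call $X$ \defn{nilpotent} if $X^n=0$ for some $n$. A finite sum of nilpotent subspaces is nilpotent, and so is the ideal generated by a nilpotent subspace. The radical $\rad(\fa)$ of an ideal consists of the elements having a power in $\fa$. It contains all odd elements, since they square to zero, and so its primality can be tested on even elements.

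Let $\fg$ be a Lie superalgebra with enveloping algebra $\cU$, and let $\cU_{\le m}$ be the span of the products of at most $m$ elements of $\fg$. The supercommutator satisfies
\begin{equation} \label{eq:comm}
[\cU_{\le m}, \fg] \subset \cU_{\le m}.
\end{equation}
We say that $\fg$ acts on $A$ \defn{by derivations} if $A$ is a $\fg$-module and $D(ab)=(Da)b+(-1)^{\vert D \vert \vert a \vert} a (Db)$ for homogeneous $D \in \fg$ and $a,b \in A$.

\subsection{Symmetric groups}

For $n \ge 1$ and $\delta \in \bZ/2$, put
\begin{displaymath}
s_{n,\delta}=\sum_{\sigma \in \fS_n} \sgn(\sigma)^{\delta} \sigma \in \bQ[\fS_n].
\end{displaymath}
These are the symmetrizer and the antisymmetrizer. The next lemma is standard.

\begin{lemma} \label{lem:young}
Let $N=n^2$. A two-sided ideal $J$ of $\bQ[\fS_N]$ that contains $s_{n,0}$ and $s_{n,1}$ contains~$1$.
\end{lemma}

\begin{proof}
We may extend scalars to $\bC$. By conjugation, $J$ contains the symmetrizer and antisymmetrizer of any $n$ letters. A Young diagram $\lambda$ with $N$ boxes has a row or a column of length at least $n$. Decomposing into cosets, we see that its row symmetrizer or its column antisymmetrizer lies in $J$. Hence so does their product, the Young symmetrizer $c_{\lambda}$. Every simple $\bC[\fS_N]$-module is isomorphic to some $\bC[\fS_N] c_{\lambda}$, and $c_{\lambda}^2 \ne 0$ \cite[Theorem~4.3 and Lemma~4.26]{FH}. Thus $J$ annihilates no simple module, and so it is the unit ideal.
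\end{proof}

\subsection{A criterion for nilpotence}

Let $\fg$ be any Lie superalgebra acting by derivations on a supercommutative algebra $A$.

\begin{proposition} \label{prop:key}
Let $y \in A$ be even, let $z \in A$ be odd, and let $m \ge 0$. If $\cU_{\le m} y$ and $\cU_{\le m} z$ are nilpotent then $\cU_{\le m}(\fg y \cap \fg z)$ is nilpotent.
\end{proposition}

\begin{proof}
Let $I$ be the ordinary ideal of $A$ generated by $\cU_{\le m} y+\cU_{\le m} z$, and choose $n \ge 1$ with $I^n=0$. Let $T$ be the even or the odd part of $\cU_{\le m}$, and let $P$ be the even or the odd part of $\fg y \cap \fg z$. The space in question is the sum of the four resulting spaces $TP$. It thus suffices to show that $(TP)^N \subset I$, where $N=n^2$.

For $r \ge 1$, let $J_r$ be the set of elements $c=\sum c_{\sigma} \sigma$ of $\bQ[\fS_r]$ such that
\begin{equation} \label{eq:rel}
\sum_{\sigma \in \fS_r} c_{\sigma} \, (u_1 v_{\sigma(1)}) \cdots (u_r v_{\sigma(r)}) \in I
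\end{equation}
for all $u_1, \ldots, u_r \in T$ and $v_1, \ldots, v_r \in P$. We must show that $1 \in J_N$.

\medskip
\textit{Step 1: $J_r$ is a two-sided ideal, and $J_r \subset J_{r+1}$.} Let $c \in J_r$ and $\tau \in \fS_r$. Replacing each $v_j$ by $v_{\tau(j)}$ in \eqref{eq:rel} shows that $\tau c \in J_r$. Since the elements $u_i v_j$ all have the same parity, reordering factors gives
\begin{displaymath}
(u_1 v_{\sigma \tau(1)}) \cdots (u_r v_{\sigma \tau(r)}) = \pm (u_{\tau^{-1}(1)} v_{\sigma(1)}) \cdots (u_{\tau^{-1}(r)} v_{\sigma(r)}),
\end{displaymath}
with a sign that does not depend on $\sigma$. Thus $c \tau \in J_r$. Multiplying \eqref{eq:rel} by $u_{r+1} v_{r+1}$ shows that $c \in J_{r+1}$.

\medskip
\textit{Step 2: $s_{n,\delta} \in J_n$ for both values of $\delta$.} Fix $\delta$, and let $u_1, \ldots, u_n \in T$ and $v_1, \ldots, v_n \in P$. Let $w$ be whichever of $y$ and $z$ has parity $\vert P \vert+\delta$. As $P \subset \fg w$, we can write $v_j=D_j w$ with $D_j \in \fg$ of parity $\delta$. Put $w_i=u_i w$. The $w_i$ lie in $I$, and have a common parity $\epsilon$. By \eqref{eq:comm} we have $[u_i,D_j] w \in I$, and so
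\begin{equation} \label{eq:swap}
D_j w_i \equiv (-1)^{\delta \vert T \vert} \, u_i v_j \pmod{I}.
\end{equation}

We have $w_1 \cdots w_n \in I^n=0$. Apply $D_1 \cdots D_n$ to this product and expand by the Leibniz rule. A term in which some $w_i$ receives no derivation lies in $I$. In every other term, each $w_i$ receives exactly one derivation. Therefore
\begin{displaymath}
0 \equiv (-1)^{\delta \epsilon \binom{n}{2}} \sum_{\sigma \in \fS_n} \sgn(\sigma)^{\delta} \, (D_{\sigma(1)} w_1) \cdots (D_{\sigma(n)} w_n) \pmod{I}.
\end{displaymath}
Here $\sgn(\sigma)^{\delta}$ comes from reordering the $D$'s, and the sign in front comes from moving them past the $w$'s. Substituting \eqref{eq:swap}, we obtain \eqref{eq:rel} for $c=s_{n,\delta}$.

\medskip
The two steps and Lemma~\ref{lem:young} give $1 \in J_N$, as required.
\end{proof}

\section{Algebraic representations} \label{s:alg}

\subsection{The Lie superalgebras} \label{ss:alg}

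For a super vector space $E$ with a chosen homogeneous basis, let $E_*$ be the span of the dual basis, and let $\gl(E)=E \otimes E_*$ be the Lie superalgebra of matrices with finitely many non-zero entries. We write $E[1]$ for the parity shift of $E$.

Put $\bV=\bigcup_{p \ge 1} \bk^{p|p}$. Let $\bW$ be a non-zero finite direct sum of copies of $\bV$, $\bV_*$, $\bV[1]$, and $\bV_*[1]$. The action of $\gl(\bV)$ on $\bW$ embeds it into $\gl(\bW)$. For the rest of the paper, $\fg$ is any Lie superalgebra with
\begin{equation} \label{eq:between}
\gl(\bV) \subset \fg \subset \gl(\bW).
\end{equation}
A \defn{tensor module} is a $\fg$-module $\bW^{\otimes a} \otimes \bW_*^{\otimes b}$, or the parity shift of one. A $\fg$-module is \defn{algebraic} if it is a subquotient of a possibly infinite direct sum of tensor modules, and $\Rep^{\alg}(\fg)$ is the category of such modules. A commutative algebra in this category is a supercommutative algebra on which $\fg$ acts by derivations, and which is algebraic as a module.

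\begin{example} \label{ex:four}
The algebras \eqref{eq:lie} are obtained as follows, as in \cite[\S 6]{LS}:
\begin{center}
\smallskip
\begin{tabular}{lll}
\hline
$\fg$ & $\bW$ & stabilizer in $\gl(\bW)$ of \\
\hline
$\gl_{\infty|\infty}$ & $\bV$ & (no extra structure) \\
$\osp_{\infty|\infty}$ & $\bV \oplus \bV_*$ & the even symmetric form given by evaluation \\
$\pe_{\infty}$ & $\bV \oplus \bV_*[1]$ & the odd symmetric form given by evaluation \\
$\fq_{\infty}$ & $\bV \oplus \bV[1]$ & the odd involution exchanging the summands \\
\hline
\end{tabular}
\smallskip
\end{center}
In each case $\gl(\bV)$ preserves the structure, so \eqref{eq:between} holds. Every module that is algebraic or polynomial in the sense of \cite{LS} is algebraic in the above sense.
\end{example}

\subsection{Cyclic modules}

The following proposition is all that we need to know about algebraic representations.

\begin{proposition} \label{prop:cyclic}
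Let $x$ be a homogeneous element of an algebraic $\fg$-module $M$.
\begin{enumerate}
\item We have $\cU x=\cU_{\le m} x$ for some $m$.
\item There are a finite dimensional subspace $F$, even elements $y_1, \ldots, y_r$, and odd elements $z_1, \ldots, z_r$, all in $\cU x$, such that
\begin{displaymath}
\fg x \subset F+\sum_{i=1}^r (\fg y_i \cap \fg z_i).
\end{displaymath}
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements concern only the module $\cU x$, and both pass to its quotients. Lifting $x$, we may therefore assume that $M$ is a finite direct sum of tensor modules, each having at most $d$ tensor factors.

Write $\bV=\bV' \oplus \bV''$, where $\bV'=\bk^{p|p}$ and $\bV''$ is spanned by the remaining basis vectors. This induces decompositions $\bW=\bW' \oplus \bW''$ and $\bW_*=\bW'_* \oplus \bW''_*$. Let $M' \subset M$ be the finite dimensional space spanned by the tensors with all factors in $\bW'$ or $\bW'_*$. We take $p$ large enough that $x \in M'$.

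Let $h \in \gl(\bV) \subset \fg$ be the projection onto $\bV'$. It acts diagonally on $\bW$ and $\bW_*$, with eigenvalues $\pm 1$ on $\bW'$ and $\bW'_*$, and $0$ on $\bW''$ and $\bW''_*$. Hence
\begin{displaymath}
\fg=\fg_+ \oplus \fg_- \oplus \fl,
\end{displaymath}
where $\fg_{\pm}$ is the $\pm 1$ eigenspace of $\operatorname{ad}(h)$, and $\fl$ is the sum of the eigenspaces for $0$ and $\pm 2$. In terms of blocks,
\begin{displaymath}
\fl=\fg \cap \big( \gl(\bW') \oplus \gl(\bW'') \big), \qquad
\fg_+ \oplus \fg_-=\fg \cap B,
\end{displaymath}
where $B=(\bW' \otimes \bW''_*) \oplus (\bW'' \otimes \bW'_*)$. In particular, $\fl$ is a subalgebra that preserves $M'$.

(a) Ordered monomials span $\cU$, and so $\cU x=\sum_{i,j \ge 0} \fg_+^i \fg_-^j \, \cU(\fl) x$. The space $\cU(\fl) x \subset M'$ is finite dimensional, and hence lies in $\cU_{\le e} x$ for some $e$. The element $h$ acts diagonally on $M$ with integer eigenvalues between $-d$ and $d$, and $\fg_{\pm}$ shifts eigenvalues by $\pm 1$. Thus only the terms with $i,j \le 2d$ contribute, and we can take $m=4d+e$.

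(b) The subalgebra $\fh=\gl(\bV'')$ of $\fg$ kills $\bW'$ and $\bW'_*$, and therefore kills $x$. As an $\fh$-module, $B$ is a finite direct sum of copies of the simple modules $\bV''$ and $\bV''_*$ and their parity shifts. The same is then true of its submodule $\fg_+ \oplus \fg_-$; let $S_1, \ldots, S_r$ be the summands.

Each $S_i$ contains a non-zero even element $a_i$ and a non-zero odd element $b_i$. A non-zero vector of $\bV''$ or $\bV''_*$ can be carried to any vector by a single matrix in $\fh$, and so $S_i=[\fh,a_i]=[\fh,b_i]$. Since $\fh x=0$, this gives
\begin{displaymath}
S_i x=\fh (a_i x)=\fh (b_i x).
\end{displaymath}
The vectors $a_i x$ and $b_i x$ have opposite parities; call the even one $y_i$ and the odd one $z_i$. Then $S_i x \subset \fg y_i \cap \fg z_i$. As $\fg x=\fl x+\sum_i S_i x$, we can take $F=\fl x \subset M'$.
\end{proof}

\section{Proofs of the main results} \label{s:proof}

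Let $\fg$ satisfy \eqref{eq:between}, and let $A$ be a commutative algebra in $\Rep^{\alg}(\fg)$. The quotient of $A$ by a $\fg$-ideal is again such an algebra.

\subsection{Property (A)}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We show, by induction on $m$, that $\cU_{\le m} x$ is nilpotent for every homogeneous $x \in X$. For $m=0$ this is the hypothesis on $X$. Suppose it holds for $m$. Given $x$, Proposition~\ref{prop:cyclic}(b) yields
\begin{displaymath}
\cU_{\le m+1} x=\bk x+\cU_{\le m} \fg x \subset \bk x+\cU_{\le m} F+\sum_{i=1}^r \cU_{\le m}(\fg y_i \cap \fg z_i),
\end{displaymath}
with $F$, $y_i$, and $z_i$ in $X$. The space $\cU_{\le m} F$ is nilpotent by the inductive hypothesis, applied to a homogeneous basis of $F$. The spaces $\cU_{\le m}(\fg y_i \cap \fg z_i)$ are nilpotent by the inductive hypothesis and Proposition~\ref{prop:key}. The right side is thus a finite sum of nilpotent spaces, which completes the induction.

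By Proposition~\ref{prop:cyclic}(a), $X$ is a finite sum of spaces $\cU_{\le m} x$, and so it is nilpotent.
\end{proof}

\begin{corollary} \label{cor:largest}
For a $\fg$-ideal $\fa$ of $A$, the largest $\fg$-submodule of $A$ contained in $\rad(\fa)$ is $\rad_{\fg}(\fa)$.
\end{corollary}

\begin{proof}
The containment $\rad_{\fg}(\fa) \subset \rad(\fa)$ is clear. A finitely generated $\fg$-submodule contained in $\rad(\fa)$ has a power in $\fa$, by Theorem~\ref{thm:nil} for $A/\fa$, and so lies in $\rad_{\fg}(\fa)$. Every submodule is a sum of finitely generated ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(A)]
If $\rad(\fa) \subset \rad(\fb)$ then $\rad_{\fg}(\fa) \subset \rad_{\fg}(\fb)$ by Corollary~\ref{cor:largest}. Conversely, if $\rad_{\fg}(\fa) \subset \rad_{\fg}(\fb)$ then $\fa \subset \rad_{\fg}(\fb) \subset \rad(\fb)$, and so $\rad(\fa) \subset \rad(\fb)$.
\end{proof}

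\subsection{Property (B)}

\begin{proposition} \label{prop:prime}
If $\fp$ is a $\fg$-prime of $A$ then $\rad(\fp)$ is prime.
\end{proposition}

\begin{proof}
We may assume that $\fp=0$. Let $x$ and $y$ be even elements with $xy$ nilpotent and $y$ not nilpotent; we must show that $x$ is nilpotent. Replacing both by powers, we may assume that $xy=0$.

Suppose that $x^j w=0$ for some $w \in A$ and $j \ge 1$. For $D \in \fg$ we then have
\begin{displaymath}
0=D(x^{j+1} w)=(j+1)(Dx) \, x^j w+x^{j+1} Dw=x^{j+1} Dw.
\end{displaymath}
By induction, $x^{m+1}$ annihilates $\cU_{\le m} y$ for all $m$. By Proposition~\ref{prop:cyclic}(a), some power of $x$ therefore lies in the annihilator $Z$ of the non-zero $\fg$-submodule $\cU y$. The Leibniz rule shows that $Z$ is a $\fg$-submodule. Since $Z \cdot \cU y=0$ and the zero ideal is $\fg$-prime, we have $Z=0$. Thus $x$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(B)]
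Put $\fp=\rad_{\fg}(\fa)$. This is a $\fg$-ideal, because $X^n \subset \fa$ implies $(AX)^n \subset \fa$. From $\fa \subset \fp \subset \rad(\fa)$ we get $\rad(\fp)=\rad(\fa)$. Thus if $\fp$ is $\fg$-prime then $\rad(\fa)$ is prime, by Proposition~\ref{prop:prime}.

Conversely, suppose that $\rad(\fa)$ is prime. Then $\fp$ is proper. If $X$ and $Y$ are $\fg$-submodules with $XY \subset \fp$, then one of them lies in $\rad(\fa)$, and hence in $\fp$ by Corollary~\ref{cor:largest}. Thus $\fp$ is $\fg$-prime.
\end{proof}

\subsection{Additional comments}

If $\fg_1 \subset \gl(\bW_1)$ and $\fg_2 \subset \gl(\bW_2)$ satisfy \eqref{eq:between}, then so does $\fg_1 \times \fg_2 \subset \gl(\bW_1 \oplus \bW_2)$. Theorem~\ref{mainthm} therefore holds for finite products of the algebras \eqref{eq:lie}. This includes $\fq_{\infty} \times \fq_{\infty}$, the case used for isomeric determinantal ideals in \cite[\S 7]{LS}.

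The relative version mentioned in \cite[\S 1.3]{LS} also follows. Let $\fg' \to \fg$ be a homomorphism between algebras of the form \eqref{eq:between}, along which algebraic modules restrict to algebraic modules. Applying Theorem~\ref{mainthm} to both algebras, we see that (A) and (B) remain true when ``$\rad$'' and ``prime'' on their right sides are replaced by ``$\rad_{\fg'}$'' and ``$\fg'$-prime.''

\end{document}
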